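\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\Sa}{\mathfrak{S}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mat}{\mathsf{M}}
\newcommand{\M}[1]{\mathcal{M}(#1)}
\newcommand{\Q}[1]{\mathcal{Q}(#1)}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\Cu}{\operatorname{Cu}}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{propo}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{remar}[theor]{Remark}
\numberwithin{equation}{section}

\begin{document}
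\title{Fullness and ordered $K$-theory without cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\I$ be a stable ideal with the corona factorization property in a separable $C^*$-algebra $\A$. When the extension
\[
0\to\I\to\A\to\A/\I\to0
\]
is full, we determine the positive cone of $K_0(\A)$ with no further hypothesis. Conversely, if $\A$ has the ideal property and $\I$ has $\omega$-comparison, then the ideal lattice and the ordered $K_0$-groups of the ideals detect fullness. For such ideals this removes real rank zero, weak cancellation and all conditions on the quotient from a theorem of Eilers, Restorff and Ruiz. We also prove that the corona factorization property alone does not suffice: their theorem becomes false if weak cancellation is simply deleted, even when $\A/\I=\C$.
\end{abstract}

\maketitle

\section{Introduction}

Fullness of an extension
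\[
\ee:0\to\I\overset{\iota}{\to}\A\overset{\pi}{\to}\B\to0
\]
means that the Busby map sends every nonzero element of $\B$ to an element generating the corona algebra of $\I$ as an ideal. Elliott and Kucerovsky \cite{EK} characterized absorption of extensions by a condition called pure largeness, and Kucerovsky and Ng \cite{KN} showed that fullness implies this condition when $\I$ is stable and has the corona factorization property. This is how fullness enters the classification of non-simple $C^*$-algebras, and it is the reason one wants to read fullness off the classifying invariant.

Eilers, Restorff and Ruiz did so in \cite[Theorem~3.19]{ERR}. For $\I$ as above, they proved that $\ee$ is full exactly when it is stenotic and $K_0(\D)$ is lexicographically ordered for each ideal $\D\supsetneq\I$. They assume three more things: $\A$ has real rank zero, $\A$ has stable weak cancellation, and every $\D/\I$ has either cancellation of projections or a norm-full properly infinite projection. Pure largeness has since been described by Cuntz comparison (\cite[Proposition~4.14]{BG}, see also \cite{Chan}), but such descriptions use much more than $K$-theory. It also long seemed possible that real rank zero implies weak cancellation. An, Gong and Liu (\cite{AGL1}, \cite{AGL2}) have now shown that it does not, so it matters whether the criterion needs this hypothesis.

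Our main result, Theorem~\ref{t:main}, contains the theorem of \cite{ERR}. It shows that the criterion holds whenever $\A$ has the ideal property and $\I$ has $\omega$-comparison, for instance when $\I$ is $\mathcal Z$-stable or has finite nuclear dimension. Nothing more is asked of the quotient. If $\I$ only has real rank zero and the corona factorization property, it suffices that $\A$ has, besides the ideal property, either stable weak cancellation or corners of finite stable rank.

Three further results show which hypotheses are needed. \textbf{First}, the computation of the order on $K_0(\A)$ for a full extension needs none of them (Theorem~\ref{t:order}). \textbf{Second}, in real rank zero we determine exactly the ideals for which the criterion holds for all quotients with stable weak cancellation (Theorem~\ref{t:sharp}). \textbf{Third}, the statement one would most like, that the corona factorization property alone is enough in real rank zero, is false. In Theorem~\ref{t:ex1} we give a full and a non-full extension of $\C$, both of real rank zero, which the ordered $K$-theory of their subquotients cannot tell apart. Theorem~\ref{t:ex2} shows that $\omega$-comparison cannot be traded for real rank zero and stable rank one of the ideal either. These two examples start from algebras constructed in the preprints \cite{AGL1} and \cite{AGL2}. All other results are independent of those preprints.

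\section{Preliminaries}

In an extension $\ee$ as above, $\A$ is always separable and $\I\neq0$. We write $\sigma:\A\to\M{\I}$ for the canonical map and $\tau:\B\to\Q{\I}$ for the Busby map, and keep these symbols for matrix amplifications. The matrix units of $\K$ are $e_{ij}$. An element is \emph{norm-full} if it lies in no proper closed ideal. The extension is \emph{stenotic} if every ideal of $\A$ contains $\I$ or is contained in $\I$. Fullness and stenosis pass to matrix amplifications. A stable algebra $\I$ has the \emph{corona factorization property} if every norm-full projection in $\M{\I}$ is equivalent to $1$.

A projection \emph{over} $\A$ is one in some $\Mat_n(\A)$. It has a class $[p]$ in $K_0(\A)$ and a class $\cl p$ in the Murray--von Neumann monoid $V(\A)$, and it generates an ideal $\D_p$ of $\A$. The group $K_0(\D_p)$ is the Grothendieck group of $V(\D_p)$. We say $\A$ has \emph{stable weak cancellation} if $p\sim q$ whenever $\D_p=\D_q$ and $[p]=[q]$ in $K_0(\D_p)$.

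We also write $\cl a$ for classes in the Cuntz semigroup $\Cu(\A)$, where all infinite sums are taken. The class of a projection is below an infinite sum only if it is below a finite subsum. Write $x<_sy$ if $(k+1)x\leq ky$ for some $k$. By \cite[Proposition~2.1]{OPR2}, this holds if $x$ is below a multiple of $y$ and $d(x)<1$ for every additive order preserving map $d$ into $[0,\infty]$ with $d(y)=1$. The algebra $\I$ has \emph{$\omega$-comparison} if, in $\Cu(\I)$, the relations $x<_sy_j$ for all $j\geq1$ imply $x\leq\sum_jy_j$. This implies the corona factorization property \cite{OPR2}, and it follows from $\mathcal Z$-stability \cite{Ror} and from finite nuclear dimension \cite{Rob}.

We use freely the permanence properties of real rank zero in \cite{BP}. In real rank zero, hereditary subalgebras have approximate identities of projections, and $V$ has the refinement property (see \cite[Section~1]{OPR1}).

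The first lemma is a form of the result of \cite{KN} mentioned in the introduction.

\begin{lemma}\label{l:large}
Let $\I$ be separable and stable with the corona factorization property, and let $a\in\M{\I}_+$ have norm-full image in $\Q{\I}$. Then $\overline{a\I}\cong\I$ as Hilbert $\I$-modules. In particular, every $b\in\I_+$ equals $y^*y$ for some $y\in\overline{a\I}$, and $a\sim1$ if $a$ is a projection.
\end{lemma}

\begin{proof}
Choose $x_1,\dots,x_m\in\M{\I}$ with $z=1-\sum x_i^*ax_i\in\I$. By stability there is an isometry $s\in\M{\I}$ with $\|s^*zs\|<1$. Then $\sum s^*x_i^*ax_is$ is invertible, so after changing the $x_i$ we have $\sum x_i^*ax_i=1$. Thus $\xi\mapsto(a^{1/2}x_i\xi)_i$ is an adjointable isometry from $\I$ into $(\overline{a\I})^m$.

By Kasparov's stabilization theorem, $\overline{a\I}\cong P\I$ for a projection $P\in\M{\I}$. We have shown that $1\lesssim P^{\oplus m}$, so $P$ is norm-full and $P\sim1$. Finally, if $U:\I\to\overline{a\I}$ is unitary, take $y=U(b^{1/2})$.
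\end{proof}

Below, a tilde denotes the algebra obtained by adjoining a new unit.

\begin{lemma}\label{l:lift}
Let $\ee$ be full, and let $\I$ be stable with the corona factorization property. Let $p_1,p_2\in\Mat_n(\widetilde\A)$ be projections. Suppose $\bar v\in\Mat_n(\widetilde\B)$ satisfies $\bar v^*\bar v=\pi(p_2)$ and $\bar v\bar v^*\leq\pi(p_1)$, and that $\pi(p_1)-\bar v\bar v^*$ is a nonzero element of $\Mat_n(\B)$. Then $\bar v$ has a lift $v$ with $v^*v=p_2$ and $vv^*\leq p_1$.
\end{lemma}

\begin{proof}
Lift $\bar v$ to a contraction $w_0=p_1w_0p_2$. Take continuous functions $g,h:[0,1]\to[0,1]$ with $gh=0$ and $g(1)=h(0)=1$, and set
\[
w=g(w_0w_0^*)w_0,\qquad c=p_1h(w_0w_0^*).
\]
Then $cw=0$, $\pi(w)=\bar v$ and $\pi(c)=\pi(p_1)-\bar v\bar v^*$. So $c\in\Mat_n(\A)_+$, and $\tau(\pi(c))$ is norm-full. Since $p_2-w^*w\in\Mat_n(\I)_+$, Lemma~\ref{l:large} gives $y\in\overline{c\Mat_n(\I)}$ with $y^*y=p_2-w^*w$. We have $w^*y=0$ and $p_1y=y$, so $v=w+y$ works.
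\end{proof}

The next lemma replaces \cite[Lemma~2.8]{ERR}, and is in the spirit of the stability criterion of Hjelmborg and R{\o}rdam \cite{HR}.

\begin{lemma}\label{l:isometry}
Let $\I$ be separable, stable and generated as an ideal by its projections, and let $P\in\M{\I}$ be a projection. Suppose that for every projection $e\in\I$, every $b\in\I$ and every $\epsilon>0$ there is $v\in P\I$ with $v^*v=e$ and $\|bv\|<\epsilon$. Then $1\lesssim P$.

In particular, $1\lesssim P$ if $e\lesssim P-f$ for all projections $e\in\I$ and all $f$ in an approximate identity of projections for $P\I P$.
\end{lemma}

\begin{proof}
If the projections $q_1,q_2,\dots$ generate $\I$, then $\sum q_j\otimes e_{jj}$ cuts out a full corner of $\I\otimes\K$, and $\I$ is isomorphic to the stabilization of this corner by Brown's theorem. Hence $1=\sum_{j\geq1}e_j$ strictly, for some orthogonal projections $e_j\in\I$.

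Let $h\in\I$ be strictly positive. Using the hypothesis with $b=(h^2+\sum_{i<j}v_iv_i^*)^{1/2}$, choose successively $v_j\in P\I$ with
\[
v_j^*v_j=e_j,\qquad\|hv_j\|<2^{-j},\qquad\|v_i^*v_j\|<2^{-i-j}\quad(i<j).
\]
The sums $V_n=v_1+\dots+v_n$ satisfy $\|V_n^*V_n-\sum_{j\leq n}e_j\|\leq2/3$, so they are bounded. Moreover $V_ne_j=v_j$ for $n\geq j$, and $hV_n$ converges in norm. Thus $V_n$ converges strictly to some $V=PV$ with $\|V^*V-1\|\leq2/3$. Then $V|V|^{-1}$ is an isometry with range under $P$.

The last assertion follows because $\|b(P-f)\|\to0$ along the approximate identity.
\end{proof}

For a unital algebra $\CC$, call a sequence $(y_j)$ in $V(\CC)$ \emph{uniformly full} if there is $m$ with $\cl1\leq my_j$ for all $j$. The following is \cite[Lemma~2.1]{OPR1} with its constants recorded.

\begin{lemma}\label{l:thin}
Let $\CC$ be unital with real rank zero, let $(y_j)$ be uniformly full, and let $r\geq1$. There are projections $t_j\in\CC$ such that $(\cl{t_j})$ is uniformly full and $r\sum_j\cl{t_j}\leq\sum_jy_j$.
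\end{lemma}

\begin{proof}
If $a,b\leq y$ in $V(\CC)$, then there is $c$ with $a,b\leq c\leq y$ and $c\leq a+b$. To see this, refine $a+a'=b+b'=y$ and add the three entries that occur in $a$ or $b$. Now if $v\leq my$, write $v$ as a sum of $m$ elements below $y$ and apply this repeatedly. We get $w$ with $w\leq v$, $w\leq y$ and $v\leq mw$.

Suppose $\cl1\leq my_j$ for all $j$, and split the sequence into blocks of length $r$. Starting with $v=\cl1$, apply the last statement once for each member of the $j$th block. The result is an element $w_j$ below $\cl1$ and below each member of the block, with $\cl1\leq m^rw_j$. Choose $t_j\in\CC$ with class $w_j$.
\end{proof}

\section{Fullness and the order on $K_0$}

We first compute the order of a full extension, and then ask when this order forces fullness.

\begin{defin}
Let $K_0(\B)_\times$ be the set of classes of nonzero projections over $\B$. It may contain $0$. We call $\ee$ \emph{lexicographic} if
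\[
K_0(\A)_+=\iota_*(K_0(\I)_+)\cup\pi_*^{-1}(K_0(\B)_\times).
\]
Only the inclusion $\pi_*^{-1}(K_0(\B)_\times)\subseteq K_0(\A)_+$ can fail. For an ideal $\D\supsetneq\I$ of $\A$, we write $\ee_\D$ for the extension $0\to\I\to\D\to\D/\I\to0$.
\end{defin}

\begin{theor}\label{t:order}
Let $\ee$ be full, and let $\I$ be stable with the corona factorization property. Then $\ee$ is stenotic and every $\ee_\D$ is lexicographic. More precisely, if $x\in K_0(\D)$ and $\pi_*(x)=[q]$ for a nonzero projection $q$ over $\D/\I$, then $x=[p]$ for a projection $p$ over $\D$ with $\pi(p)\sim q$.
\end{theor}

\begin{proof}
An ideal not contained in $\I$ contains a positive element $a\notin\I$. By Lemma~\ref{l:large}, every $b\in\I_+$ is $y^*y$ with $y\in\overline{a\I}$, so the ideal contains $\I$.

Since $\ee_\D$ is full, we may take $\D=\A$ in the remaining claims. Write $x=[p_1]-[p_2]$ with projections over $\widetilde\A$. After adding the same identity matrix to both, we have $\pi(p_1)\sim\pi(p_2)\oplus q$. So there is $\bar v$ as in Lemma~\ref{l:lift} with $\pi(p_1)-\bar v\bar v^*\sim q$. Let $v$ be the lift given there, and set $p=p_1-vv^*$. Then $\pi(p)\sim q$, so $p$ is a projection over $\A$, and $[p]=x$.
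\end{proof}

\begin{remar}\label{r:compare}
If $\A$ has real rank zero and $\B\neq0$ has cancellation, then $K_0(\B)_\times=K_0(\B)_+\setminus\{0\}$, and lexicographic means $K$-lexicographic in the sense of \cite[Definition~3.8]{ERR}. If instead $\B$ has a norm-full properly infinite projection, that definition asks that every element of $K_0(\A)$ be the class of a norm-full projection in $\A$. This implies our condition. It also holds for full extensions of real rank zero: by stenosis and Lemma~\ref{l:lift} a lift of the given projection is norm-full and properly infinite, and \cite[Proposition~3.12]{ERR} applies.

Outside these two cases the definition has to be changed. For a full extension with $\I=\Mat_{2^\infty}\otimes\K$ and $\B=\mathcal O_2\oplus\C$, the map $\iota_*$ is injective, and its whole image is positive by Theorem~\ref{t:order}. This extension is not $K$-lexicographic in the sense of \cite{ERR}.
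\end{remar}

We now give two ways to pass from the order back to the multiplier algebra. The use of orthogonal sequences in the first is adapted from the stability theorem of Ortega, Perera and R{\o}rdam \cite[Section~4]{OPR2}.

\begin{propo}\label{p:omega}
Let $\ee$ be stenotic. Suppose $\I$ is stable, is generated by its projections, and has $\omega$-comparison. Let $p\in\A\setminus\I$ be a projection such that every positive homomorphism $K_0(\D_p)\to\mathbb R$ vanishes on the image of $K_0(\I)$. Then $1\lesssim\sigma(p)$.
\end{propo}

\begin{proof}
Fix a projection $e\in\I$, and let $\mathcal S$ be the set of $c\in(p\A p)_+$ with $\pi(c)=\pi(p)$. For $\delta>0$, let $g_\delta:[0,\infty)\to[0,1]$ be continuous, with $g_\delta(0)=1$ and $g_\delta=0$ on $[\delta,\infty)$.

\emph{Claim 1: $\cl e<_s\cl c$ for every $c\in\mathcal S$.} By stenosis, the ideal generated by $c$ contains $\I$, so it is $\D_p$. Hence every projection over $\D_p$ is below a multiple of $\cl c$. An additive order preserving map $d$ on $\Cu(\A)$ with $d(\cl c)=1$ is therefore finite on $V(\D_p)$, and induces a positive homomorphism on $K_0(\D_p)$. So $d(\cl e)=0$, and the claim follows.

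\emph{Claim 2: $\cl e\leq\cl c$ for every $c\in\mathcal S$.} Set $c_1=c$, and suppose $c_j\in\mathcal S$ has been chosen. By Claim~1, $e^{\oplus(k+1)}=x^*c_j^{\oplus k}x$ for some $k$ and some rectangular matrix $x$. We may assume $x=xe^{\oplus(k+1)}$, so that $x$ has entries in $\I$. Put $a=c_j^{1/2}uc_j^{1/2}$ and $b_j=(a-\delta)_+$. Taking $u$ far out in an approximate identity of $\I$, and then $\delta$ small, we get
\[
\|x^*b_j^{\oplus k}x-e^{\oplus(k+1)}\|<1.
\]
Thus $\cl e<_s\cl{b_j}$ in $\Cu(\I)$. Set $c_{j+1}=g_\delta(a)c_jg_\delta(a)\in\mathcal S$. The elements $b_j$ and $c_{j+1}$ are orthogonal and lie in $\overline{c_j\A c_j}$. So the $b_j$ are mutually orthogonal elements of $\overline{c\A c}$, and $\omega$-comparison gives $\cl e\leq\sum_j\cl{b_j}\leq\cl c$.

Now let $b\in\I$ and $\delta>0$. Put $h=pb^*bp$ and $c=pg_\delta(h)\in\mathcal S$. Claim~2 gives $v\in\overline{c\A}$ with $v^*v=e$. Then $v\in p\I$ and $(h-\delta)_+v=0$, so $\|bv\|^2=\|v^*hv\|\leq\delta$. Lemma~\ref{l:isometry} applies.
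\end{proof}

For the second we use Warfield's cancellation theorem \cite{War}: if $p\A p$ has stable rank at most $N$, and $x,y\in V(\A)$ satisfy $x+\cl p=y+\cl p$ and $N\cl p\leq x$, then $x=y$.

\begin{propo}\label{p:cancel}
Let $\ee$ be stenotic, and let $\I$ be stable with real rank zero. Let $p\in\A\setminus\I$ be a projection with $[e]\leq[p]$ in $K_0(\D_p)$ for every projection $e$ over $\I$. If $\A$ has stable weak cancellation, or if $p\A p$ has finite stable rank, then $\sigma(p)$ is norm-full in $\M{\I}$.
\end{propo}

\begin{proof}
Let $N=1$ in the first case, and let $N$ be the stable rank in the second. Let $e$ be a projection over $\I$ and let $f\in p\I p$ be a projection. By hypothesis, $[p]=[q]+[e]+(N+1)[f]$ for a projection $q$ over $\D_p$. So
\[
x=N\cl p+\cl q+\cl e\qquad\text{and}\qquad y=(N+1)\cl{p-f}
\]
have the same class in $K_0(\D_p)$. By stenosis $p-f$ generates $\D_p$, so $x=y$ in the first case. In the second, $x+k\cl p=y+k\cl p$ for some $k$, and $k$ applications of Warfield's theorem give $x=y$.

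Hence $e\lesssim(p-f)^{\oplus(N+1)}$, where $N$ does not depend on $e$ or $f$. Lemma~\ref{l:isometry}, applied to $\Mat_{N+1}(\I)$, shows that $\sigma(p)^{\oplus(N+1)}$ is norm-full.
\end{proof}

\begin{defin}
The extension $\ee$ has \emph{enough projections} if $\I$ is generated as an ideal by its projections and, for each ideal $\D\supsetneq\I$, some projection over $\D$ is not over $\I$.
\end{defin}

This holds when $\A$ has the \emph{ideal property}, that is, when every ideal is generated by its projections. In particular it holds in real rank zero.

\begin{theor}\label{t:main}
Let $\ee$ have enough projections, and let $\I$ be stable with the corona factorization property. Assume at least one of the following.
\begin{itemize}
\item[(a)] $\I$ has $\omega$-comparison.
\item[(b)] $\I$ has real rank zero and $\A$ has stable weak cancellation.
\item[(c)] $\I$ has real rank zero and every unital corner of $\A\otimes\K$ has finite stable rank.
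\end{itemize}
Then the following are equivalent.
\begin{itemize}
\item[(1)] $\ee$ is full.
\item[(2)] $\ee$ is stenotic, and $\ee_\D$ is lexicographic for every ideal $\D\supsetneq\I$.
\item[(3)] $\ee$ is stenotic, and $[e]\leq[p]$ in $K_0(\D_p)$ for all projections $e$ over $\I$ and $p$ over $\A$ with $\pi(p)\neq0$.
\end{itemize}
In case \textup{(a)} they are also equivalent to
\begin{itemize}
\item[(4)] $\ee$ is stenotic, and for all such $p$ every positive homomorphism $K_0(\D_p)\to\mathbb R$ vanishes on the image of $K_0(\I)$.
\end{itemize}
\end{theor}

\begin{proof}
Theorem~\ref{t:order} gives (1)$\Rightarrow$(2). Since $\pi_*([p]-[e])=[\pi(p)]$, we have (2)$\Rightarrow$(3). Under (3), $n[e]\leq[p]$ for all $n$. This gives (4), because $\I$ has an approximate identity of projections, so that the classes $[e]$ generate $K_0(\I)$.

Assume (3), or assume (4) in case (a). Let $0\neq b\in\B$, and let $\D$ be the preimage of the ideal generated by $b$. Choose a projection $p\in\Mat_n(\D)\setminus\Mat_n(\I)$. By Proposition~\ref{p:omega} or~\ref{p:cancel}, applied to $\Mat_n(\A)$, the projection $\sigma(p)$ is norm-full. Hence so is $\tau(\pi(p))$. Its entries lie in the ideal generated by $\tau(b)$, so $\tau(b)$ is norm-full.
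\end{proof}

By Remark~\ref{r:compare}, case (b) contains \cite[Theorem~3.19]{ERR}.

\begin{remar}
Some supply of projections is necessary. Let $\I=\mathcal W\otimes\K$, where $\mathcal W$ is the simple, $\mathcal Z$-stable, stably projectionless algebra of \cite{Jac}, which has trivial $K$-theory and a tracial state. The projection $P=1\otimes e_{11}\in\M{\I}$ has finite trace, so $\I+\C P$ is not a full extension of $\C$. But it is stenotic and lexicographic, since its $K_0$-group is $\Z[P]$.
\end{remar}

In real rank zero, $\A$ has stable weak cancellation if and only if both $\I$ and $\B$ do \cite[Lemma~3.15]{ERR}. If we keep this hypothesis on $\B$, we can say exactly what is needed from $\I$.

\begin{theor}\label{t:sharp}
Let $\I\neq0$ be separable and stable, with real rank zero and the corona factorization property. The following are equivalent.
\begin{itemize}
\item[(i)] Conditions \textup{(1)--(3)} of Theorem~\ref{t:main} are equivalent for every extension with ideal $\I$ in which $\A$ has real rank zero and $\B$ has stable weak cancellation.
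\item[(ii)] A projection $P\in\M{\I}$ is equivalent to $1$ whenever
\begin{itemize}
\item[$(\alpha)$] $(P-f)\I(P-f)$ is norm-full in $\I$ for every projection $f\in P\I P$, and
\item[$(\beta)$] every element of $K_0(\I)$ is below the class of a projection in $P\I P$.
\end{itemize}
\end{itemize}
\end{theor}

\begin{proof}
Let $P$ satisfy $(\alpha)$ and $(\beta)$. Then $P\notin\I$, and $\A=\I+\C P$ has real rank zero. An ideal not contained in $\I$ contains $P-a$ for some $a\in\I$. It then contains $P-f$ as soon as $\|(P-f)a(P-f)\|<1$, so it contains $\I$ by $(\alpha)$. If $k\geq1$ and $x\in K_0(\I)$, choose $f$ with $-x\leq[f]$. Then
\[
k[P]+\iota_*(x)=(k-1)[P]+[P-f]+\iota_*([f]+x)\geq0.
\]
So the extension is stenotic and lexicographic. If (i) holds it is full, and $P\sim1$ by Lemma~\ref{l:large}.

Assume (ii), and let $\ee$ be as in (i) and satisfy (3). As in the proof of Theorem~\ref{t:main}, it suffices to show that $\sigma(p)$ is norm-full for each projection $p\in\A\setminus\I$. We apply (ii) to $P=\sigma(p)^{\oplus3}$ and $\Mat_3(\I)\cong\I$. Stenosis gives $(\alpha)$.

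For $(\beta)$, let $e$ be a projection over $\I$, and write $[p]=[q]+[e]$ in $K_0(\D_p)$ with $q$ a projection over $\D_p$. The projections $\pi(p\oplus p)$ and $\pi(p\oplus q)$ generate $\D_p/\I$ and have the same class there, so they are equivalent. By \cite[Lemma~2.5]{ERR}, there are projections $f\leq p\oplus p$ and $g\leq p\oplus q$ over $\I$ with $(p\oplus p)-f\sim(p\oplus q)-g$. Hence $[e]+[g]-[f]\in K_0(\I)$ vanishes in $K_0(\D_p)$, so it is the index of a class in $K_1(\D_p/\I)$.

Stable weak cancellation is the same as separativity \cite[Proposition~2.1]{AMP}. In a unital separative algebra of real rank zero, every $K_1$-class is represented by a unitary in the algebra itself \cite{AGOR}. So our class is represented by a unitary in $\pi(p)\B\pi(p)$. As $p\I p$ has an approximate identity of projections, this unitary lifts to a partial isometry $v\in p\A p$. Therefore
\[
[e]+[g]-[f]=[p-v^*v]-[p-vv^*]\quad\text{in }K_0(\I).
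\]
Thus $[e]\leq[f\oplus(p-v^*v)]$, which proves $(\beta)$.
\end{proof}

\section{Examples}

We now show that condition (ii) of Theorem~\ref{t:sharp} can fail, and that the list (a)--(c) cannot be replaced by cancellation in the ideal. We use the following two results of An, Gong and Liu.

\begin{theor}[{\cite[Theorem~B]{AGL1}, \cite[Proposition~2.1]{AGL2}}]\label{t:AGL}
\leavevmode
\begin{itemize}
\item[(1)] There is a simple, separable, unital $C^*$-algebra of real rank zero with properly infinite unit, containing a nonzero finite projection $e$ such that $e\oplus e$ is properly infinite.
\item[(2)] There is a separable unital $C^*$-algebra of real rank zero and stable rank one, with an automorphism $\gamma$ and a projection $q\sim1-q$, such that $1\not\lesssim\bigoplus_{j=0}^{\ell-1}\gamma^j(q)$ for all $\ell\geq1$.
\end{itemize}
\end{theor}

Each of these algebras has a uniformly full sequence $(y_j)$ with
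\begin{equation}\label{e:bad}
\cl1\not\leq\sum_jy_j.
\end{equation}
In (2), take $y_j=\cl{\gamma^{j-1}(q)}$. In (1), \cite[Corollary~4.4]{OPR1} gives order units $y_j$ such that each $2y_j$ is properly infinite and $y_1+\dots+y_k\leq\cl e$ for all $k$. Then $\cl1\leq2y_j$, while $\cl1\not\leq\cl e$ because $e$ is finite.

\subsection{A class of ideals}

Condition \eqref{e:bad} is a failure of the corona factorization property, so the stabilizations of these algebras cannot serve as ideals. We restore the property by stacking infinitely many extensions, with the $n$th Busby map repeated $n$ times, in such a way that \eqref{e:bad} survives.

\begin{propo}\label{p:tower}
Let $\CC_1$ be a separable unital $C^*$-algebra of real rank zero with a uniformly full sequence satisfying \eqref{e:bad}. There are separable $C^*$-algebras $\CC_1\subseteq\CC_2\subseteq\cdots$ of real rank zero, with units $u_n$ and $\CC_n=u_n\CC_{n+1}u_n$, and for each $n$ a uniformly full sequence $(z_{n,l})_l$ in $V(\CC_n)$, such that the following hold.
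\begin{itemize}
\item[(1)] If $\CC_1$ is properly infinite, or has stable rank one, then the same is true of each $\CC_n$.
\item[(2)] $\cl{u_1}\not\leq\sum_{n,l}z_{n,l}$ in $\Cu(\I)$, where $\I=\overline{\bigcup_n\CC_n}\otimes\K$.
\item[(3)] $\I$ has the corona factorization property.
\end{itemize}
\end{propo}

\begin{proof}
Let $(y_{1,j})_j$ be the given sequence, and suppose $\CC_n$ and a uniformly full sequence $(y_{n,j})_j$ in $V(\CC_n)$ have been constructed. Let $(z_{n,l})_l$ consist of its odd terms. Apply Lemma~\ref{l:thin} with $r=n$ to the even terms, and reindex the result by pairs. We get projections $t_{k,l}\in\CC_n$ and an integer $m$ such that $u_n\lesssim t_{k,l}^{\oplus m}$ for all $k,l$, and
\begin{equation}\label{e:budget}
\sum_lz_{n,l}+n\sum_{k,l}\cl{t_{k,l}}\leq\sum_jy_{n,j}.
\end{equation}
The projections $T_l=(t_{k,l})_k\in\ell^\infty(\CC_n)$ satisfy $1\lesssim T_l^{\oplus m}$.

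Real rank zero, stable rank one and proper infiniteness pass to $\ell^\infty(\CC_n)$ and are separably inheritable (see \cite[II.8.5]{Bla}). So we may choose a separable unital subalgebra $\Sa\subseteq\ell^\infty(\CC_n)$ which has those of the three properties that $\CC_n$ has, contains the $T_l$, and in which $1\lesssim T_l^{\oplus m}$ for all $l$. Put $\J_n=\CC_n\otimes\Mat_n\otimes\K$, and define
\[
\rho:\Sa\to\M{\J_n},\qquad\rho((a_k)_k)=\sum_ka_k\otimes1_n\otimes e_{kk}.
\]
Set $\CC_{n+1}=\J_n+\rho(\Sa)$, and identify $\CC_n$ with the corner $\CC_n\otimes e_{11}\otimes e_{11}$. The sequence $y_{n+1,l}=\cl{\rho(T_l)}$ is uniformly full.

Let $\chi_K=\sum_{k\leq K}u_n\otimes1_n\otimes e_{kk}$. These projections commute with $\rho(\Sa)$, and $\CC_{n+1}$ is the closure of the increasing union of the algebras
\[
\mathfrak F_K=\chi_K\J_n\chi_K\oplus(1-\chi_K)\rho(\Sa).
\]
Each is the direct sum of a matrix algebra over $\CC_n$ and a quotient of $\Sa$. So $\CC_{n+1}$ has real rank zero, and (1) holds.

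For (2), we show by induction that
\begin{equation}\label{e:induct}
\cl{u_1}\not\leq\sum_{i<n}\sum_lz_{i,l}+\sum_jy_{n,j}\quad\text{in }\Cu(\CC_n).
\end{equation}
For $n=1$ this is \eqref{e:bad}. Suppose it fails for $n+1$. Then $u_1\lesssim a\oplus\bigoplus_{l\leq L}\rho(T_l)$ for some $L$, where $a$ is a projection over $\CC_n$ representing a finite subsum of the $z_{i,l}$ with $i\leq n$. The implementing partial isometry has entries in $\J_n$, and $(\chi_K)$ is an approximate identity for $\J_n$. So for large $K$,
\[
u_1\lesssim a\oplus\bigoplus_{l\leq L}\chi_K\rho(T_l)\sim a\oplus\bigoplus_{k\leq K,\ l\leq L}t_{k,l}^{\oplus n}.
\]
By \eqref{e:budget}, \eqref{e:induct} then fails for $n$. This proves \eqref{e:induct}, and (2) follows since the $\CC_n$ are hereditary in $\I$.

\emph{Claim: If $y$ is a projection over $\CC_{n+1}$ with $u_{n+1}\lesssim y^{\oplus n}$, then $e\lesssim y$ for every projection $e$ over $\CC_n$.} By continuity of $V$, we may assume that $y$ is a projection over some $\mathfrak F_K$ and that the subequivalence holds there. For $k>K$, evaluation at the $k$th coordinate of $\Sa$ defines a unital homomorphism $\mathfrak F_K\to\CC_n$. The image $y_k$ of $y$ satisfies $u_n\lesssim y_k^{\oplus n}$. So $y$ has infinitely many orthogonal subprojections $y_k\otimes1_n\otimes e_{kk}$, each containing a copy of $u_n$. This proves the claim.

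For (3), let $P\in\M{\I}$ be a norm-full projection. Choose a column $W$ of some length $m$ over $\M{\I}$ with $W^*W=1$ and $P^{\oplus m}W=W$. Let $e\in\I$ and $f\in P\I P$ be projections, and take $n\geq m$ such that $e$ is equivalent to a projection over $\CC_n$.

For large $j$, the element $s=u_{n+1}\otimes e_{j1}$ satisfies $\|f^{\oplus m}Ws\|<1/2$. Then $x=(P-f)^{\oplus m}Ws$ satisfies $x^*x\geq\frac34u_{n+1}\otimes e_{11}$. The entries of $x$ lie in the ideal $\I'$ generated by $u_{n+1}$. Take a projection $y$ far out in an approximate identity of $(P-f)\I'(P-f)$. Then $y^{\oplus m}x$ is close to $x$, so $u_{n+1}\lesssim y^{\oplus m}$. As $y\in\I'$, it is equivalent to a projection over $\CC_{n+1}$, and the claim gives $e\lesssim y\leq P-f$.

By Lemma~\ref{l:isometry}, $1\lesssim P$. Kasparov's stabilization theorem now gives $P\sim1$.
\end{proof}

\subsection{Failure of cancellation in the ideal}

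\begin{theor}\label{t:ex1}
There is a separable stable $C^*$-algebra $\I$ with the corona factorization property, and there are stenotic lexicographic extensions
\[
\ee_i:0\to\I\to\A_i\to\C\to0\qquad(i=1,2)
\]
with $\A_i$ of real rank zero, such that $\ee_1$ is full and $\ee_2$ is not. The ideal lattices of $\A_1$ and $\A_2$ are isomorphic, and corresponding subquotients have isomorphic ordered $K$-theory, compatibly with all six-term exact sequences.

In particular, \cite[Theorem~3.19]{ERR} is false without stable weak cancellation.
\end{theor}

\begin{proof}
Apply Proposition~\ref{p:tower} to the algebra in Theorem~\ref{t:AGL}(1). Each $\CC_n$ is properly infinite. So $z_{n,1}$ is the class of a norm-full projection $f_n\in\CC_n$, and $K_0=(K_0)_+$ for every quotient of $\CC_n$ \cite[Proposition~3.12]{ERR}. By continuity, $K_0(\I/\J)=K_0(\I/\J)_+$ for every ideal $\J$ of $\I$. Set
\[
P_1=1,\qquad P_2=\sum_nf_n\otimes e_{nn},\qquad\A_i=\I+\C P_i.
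\]
Both projections satisfy $(\beta)$, since every element of $K_0(\I)$ is below $0$. They also satisfy $(\alpha)$. Indeed, for any projection $f\in P_i\I P_i$ we have $\|f(f_n\otimes e_{nn})\|\to0$, so $f_n\lesssim P_i-f$ for large $n$, and these $f_n$ generate $\I$. By the first paragraph of the proof of Theorem~\ref{t:sharp}, both extensions are stenotic and lexicographic, and $\A_i$ has real rank zero.

Clearly $\ee_1$ is full. If $\ee_2$ were full, Lemma~\ref{l:large} would give $u_1\lesssim P_2$, and hence $\cl{u_1}\leq\sum_nz_{n,1}$. This contradicts Proposition~\ref{p:tower}(2).

The proper ideals of $\A_i$ are the ideals $\J$ of $\I$. The splitting given by $P_i$ yields isomorphisms
\[
K_0(\A_i/\J)\cong K_0(\I/\J)\oplus\Z,\qquad K_1(\A_i/\J)\cong K_1(\I/\J),
\]
which are natural in $\J$, and the exponential maps vanish on $[P_i]$. For both $i$ the positive cone is $\{(x,k):k\geq0\}$. This proves the assertion about $K$-theory. The last statement follows from Remark~\ref{r:compare}, as $\C$ has cancellation.
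\end{proof}

\begin{remar}
The norm-full hereditary subalgebra $P_2\I P_2$ has no nonzero unital quotient, by $(\alpha)$. It has no nonzero bounded trace, since each $f_n$ has a properly infinite multiple. It is not stable, since $u_1\not\lesssim P_2$. So the corona factorization property does not imply regularity in the sense of \cite[Definition~4.1]{Ng}, even in real rank zero.
\end{remar}

\subsection{Failure of cancellation in the quotient}

The quotient below is built by the scheme of \cite[Sections~4 and~5]{AGL2}, which goes back to Villadsen \cite{Vil}: an inductive limit is made simple by adding finite-dimensional representations tensored with small projections. The residually finite-dimensional covers are those of Goodearl and Menal \cite{GM}.

\begin{theor}\label{t:ex2}
There is a stenotic lexicographic extension which is not full, in which $\A$ has the ideal property, $\B$ is simple and unital, and $\I$ is stable with real rank zero, stable rank one and the corona factorization property.
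\end{theor}

\begin{proof}
Apply Proposition~\ref{p:tower} to the algebra in Theorem~\ref{t:AGL}(2). The resulting $\I$ has the stated properties. We regard $\M{\CC_n\otimes\K}$ as a corner of $\M{\I}$.

\emph{Step 1: Small projections.} For each $n$, partition $(z_{n,l})_l$ into infinite subsequences indexed by $i\geq0$. Apply Lemma~\ref{l:thin} with $r=d$ to the $i$th subsequence, and let $E(n,i,d)=\sum_lt_l\otimes e_{ll}$. This is a norm-full projection in $\M{\CC_n\otimes\K}$. Let $\RR_n\subseteq\Q{\CC_n\otimes\K}$ be a separable unital subalgebra containing the images of all $E(n,i,d)$ as norm-full projections. We also require it to contain the image of the unilateral shift, which is a unitary of index $-[u_n]$.

\emph{Step 2: Covers.} Represent $\RR_n$ faithfully and unitally on $\ell^2$, and let $\Mat_j$ act on the first $j$ basis vectors. The sequences in $\prod_j\Mat_j$ converging $*$-strongly to an element of $\RR_n$ form a unital $C^*$-algebra, and the limit map $\theta_n$ is a homomorphism onto $\RR_n$. Write $X_j$ for the compression of an operator $X$ to $\Mat_j$. A unitary $\exp(\mathrm iH)$, with $H$ a self-adjoint operator on $\ell^2$, lifts to the unitary $(\exp(\mathrm iH_j))_j$. Let $U_n$ be such a lift of the shift.

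A projection $E$ lifts to $Q'=(1_{[1/2,1]}(E_j))_j$. If $E$ is norm-full, choose a finite sum $c=\sum x_k^*Q'x_k$ with $\theta_n(c)=1$, and let $g=1_{[0,1/2]}(c)$, computed coordinatewise. Then $g\leq4(1-c)^2$, so $g$ converges to $0$, and $c+g$ is invertible. Hence $Q'\oplus g$ is a norm-full lift of $E\oplus0$.

In this way we obtain norm-full lifts $Q(n,i,d)$ of the images of the $E(n,i,d)$, ignoring zero summands. Let $\LL_n$ be the separable unital subalgebra generated by the countably many elements used.

\emph{Step 3: The quotient.} We define algebras $\B_i=\bigoplus_{n\leq i}p_{n,i}(\LL_n\otimes\K)p_{n,i}$ for $i\geq1$, with $p_{n,i}$ a norm-full projection over $\LL_n$, and unital representations $\lambda_i:\B_i\to\Mat_{d_i}$. Start with $\B_0=\C$ and $\lambda_0=\mathrm{id}$. For $i\geq1$, let $\lambda_i$ be the direct sum of the representations induced by the first $i$ coordinates of $\LL_1,\dots,\LL_i$. Given $\B_i$ and $\lambda_i$, put $p_{i+1,i}=0$ and, for $n\leq i+1$,
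\[
Q_{n,i}=Q(n,i,d_i),\qquad E_{n,i}=E(n,i,d_i),\qquad p_{n,i+1}=p_{n,i}\oplus(1_{d_i}\otimes Q_{n,i}).
\]
Embed $\B_i$ unitally in $\B_{i+1}$ by
\[
x\mapsto\bigl(x_n\oplus(\lambda_i(x)\otimes Q_{n,i})\bigr)_{n\leq i+1},
\]
where $x_n$ is the $n$th component of $x$ and $x_{i+1}=0$. Let $\B$ be the inductive limit. If $0\neq x\in\B_k$, then $\lambda_i(x)\neq0$ for large $i$, so $x$ is norm-full in $\B_{i+1}$. Thus $\B$ is simple.

\emph{Step 4: The extension.} Let $G_i=\bigoplus_{n\leq i+1}1_{d_i}\otimes E_{n,i}$, and let $G=\bigoplus_{i\geq0}G_i\in\M{\I\otimes\K}$. For $x\in\B_k$, set
\[
\tau(x)=\bigoplus_{n\leq k}\theta_n(x_n)\ \oplus\ \bigoplus_{i\geq k}\ \bigoplus_{n\leq i+1}\lambda_i(x)\otimes E_{n,i}.
\]
The first term lies in the corner of $\Q{\I\otimes\K}$ cut out by $\bigoplus_{i<k}G_i$. The second is a homomorphism into $\M{\I\otimes\K}$, given by a strictly convergent sum, followed by the quotient map. The formula is compatible with the embeddings. So it defines an injective homomorphism $\tau:\B\to\Q{\I\otimes\K}$ sending $1$ to the image of $G$. Identify $\I\otimes\K$ with $\I$, and let $\A$ be the preimage of $\tau(\B)$.

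If this extension were full, Lemma~\ref{l:large} would give $u_1\lesssim G$. By the choice of the $E_{n,i}$, this implies $\cl{u_1}\leq\sum_{n,l}z_{n,l}$, which is false.

An ideal of $\A$ not contained in $\I$ contains $G-a$ for some $a\in\I$. For each $n$ it then contains the diagonal entries of $E_{n,n-1}$ that are sufficiently far out, and hence $u_n$. So it equals $\A$. Thus the extension is stenotic, and $\A$ has the ideal property.

\emph{Step 5: The order.} Since $p_{n,n}$ is norm-full, $[U_n]\in K_1(\LL_n)$ is represented by a unitary $w$ over $\B_n$ whose other components are $1$. The second term of $\tau(w)$ lifts to a unitary in its corner, so the index of $w$ is $-[u_n]$. Hence $[u_n]=0$ in $K_0(\A)$ for every $n$. Each projection $e$ over $\I$ is below a multiple of some $u_n$, so $-[e]\geq0$ in $K_0(\A)$. Therefore $\iota_*(K_0(\I))\subseteq K_0(\A)_+$.

Finally, let $x\in K_0(\A)$ satisfy $\pi_*(x)=[q]$ for a nonzero projection $q$ over $\B$. The exponential map vanishes on $[q]$ and $\I$ has real rank zero. So $q$ lifts to a projection $p$, by \cite[Proposition~3.15]{BP} applied to $\pi^{-1}(\C q)$. Then $x\in[p]+\iota_*(K_0(\I))\subseteq K_0(\A)_+$, and the extension is lexicographic.
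\end{proof}

Two special cases are not settled here. We do not know whether the ideal in Theorem~\ref{t:ex1} can be chosen simple, or whether $\A$ in Theorem~\ref{t:ex2} can be chosen to have real rank zero.

\begin{thebibliography}{99}

\bibitem{AGL1} Q.~An, G.~Gong and Z.~Liu, \emph{On simple $C^*$-algebras of real rank zero}, arXiv:2612.22470.

\bibitem{AGL2} Q.~An, G.~Gong and Z.~Liu, \emph{On the stable rank of simple $C^*$-algebras of real rank zero}, arXiv:2612.24204.

\bibitem{AGOR} P.~Ara, K.~R.~Goodearl, K.~C.~O'Meara and R.~Raphael, \emph{$K_1$ of separative exchange rings and $C^*$-algebras with real rank zero}, Pacific J. Math. \textbf{195} (2000).

\bibitem{AMP} P.~Ara, M.~A.~Moreno and E.~Pardo, \emph{Nonstable $K$-theory for graph algebras}, Algebr. Represent. Theory \textbf{10} (2007).

\bibitem{Bla} B.~Blackadar, \emph{Operator algebras}, Springer, 2006.

\bibitem{BG} B.~Bouwen and J.~Gabe, \emph{A unified approach for classifying simple nuclear $C^*$-algebras}, arXiv:2412.15968.

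\bibitem{BP} L.~G.~Brown and G.~K.~Pedersen, \emph{$C^*$-algebras of real rank zero}, J. Funct. Anal. \textbf{99} (1991).

\bibitem{Chan} Y.~M.~Chan, \emph{The Cuntz semigroup of the graph $C^*$-algebra of a finite graph}, arXiv:2610.01915.

\bibitem{ERR} S.~Eilers, G.~Restorff and E.~Ruiz, \emph{The ordered $K$-theory of a full extension}, arXiv:1106.1551.

\bibitem{EK} G.~A.~Elliott and D.~Kucerovsky, \emph{An abstract Voiculescu--Brown--Douglas--Fillmore absorption theorem}, Pacific J. Math. \textbf{198} (2001).

\bibitem{GM} K.~R.~Goodearl and P.~Menal, \emph{Free and residually finite-dimensional $C^*$-algebras}, J. Funct. Anal. \textbf{90} (1990).

\bibitem{HR} J.~Hjelmborg and M.~R{\o}rdam, \emph{On stability of $C^*$-algebras}, J. Funct. Anal. \textbf{155} (1998).

\bibitem{Jac} B.~Jacelon, \emph{A simple, monotracial, stably projectionless $C^*$-algebra}, J. Lond. Math. Soc. \textbf{87} (2013).

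\bibitem{KN} D.~Kucerovsky and P.~W.~Ng, \emph{The corona factorization property and approximate unitary equivalence}, Houston J. Math. \textbf{32} (2006).

\bibitem{Ng} P.~W.~Ng, \emph{The corona factorization property}, arXiv:math/0510248.

\bibitem{OPR1} E.~Ortega, F.~Perera and M.~R{\o}rdam, \emph{The corona factorization property and refinement monoids}, arXiv:0904.0541.

\bibitem{OPR2} E.~Ortega, F.~Perera and M.~R{\o}rdam, \emph{The corona factorization property, stability, and the Cuntz semigroup of a $C^*$-algebra}, arXiv:0903.2917.

\bibitem{Rob} L.~Robert, \emph{Nuclear dimension and $n$-comparison}, M\"unster J. Math. \textbf{4} (2011).

\bibitem{Ror} M.~R{\o}rdam, \emph{The stable and the real rank of $\mathcal Z$-absorbing $C^*$-algebras}, Internat. J. Math. \textbf{15} (2004).

\bibitem{Vil} J.~Villadsen, \emph{On the stable rank of simple $C^*$-algebras}, J. Amer. Math. Soc. \textbf{12} (1999).

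\bibitem{War} R.~B.~Warfield, Jr., \emph{Cancellation of modules and groups and stable range of endomorphism rings}, Pacific J. Math. \textbf{91} (1980).

\end{thebibliography}
\end{document}
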